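\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\I}{{\mathrm i}}
\newcommand{\ok}{{\mathbf k}}
\newcommand{\ap}{{\mathbf a}^{+}}
\newcommand{\am}{{\mathbf a}^{-}}
\newcommand{\h}{{\mathbf h}}
\newcommand{\eb}{{\mathbf e}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\g}{{\mathfrak g}}
\newcommand{\tr}{{\mathrm{tr}}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Sp}{{\mathrm{sp}}}
\newcommand{\ot}{\otimes}

\begin{document}

\title[Reflection $K$ matrices and Onsager coideals]
{A short proof of the characterization of reflection $K$ matrices by Onsager coideals}
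\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{center}{\bf Abstract}\end{center}

Kuniba, Okado and Yoneyama characterized the matrix product $K$ matrices for the
fundamental representations of $U_p(A^{(1)}_{n-1})$ and the spin representations of
$U_p(B^{(1)}_n)$, $U_p(D^{(1)}_n)$, $U_p(D^{(2)}_{n+1})$ as intertwiners of Onsager
coideals. We give a short proof for all these types and all ranks at once.
Irreducibility of the tensor products is read off from the leading terms of the
generators and of their squares as a spectral parameter tends to zero. The intertwining
relation is reduced to one bulk identity and one boundary identity for a $2\times2$
matrix of $q$-Bosons.

\section{Introduction}

The reflection equation \cite{Ch,Sk} expresses the compatibility of a boundary $K$
matrix with a bulk $R$ matrix. Kuniba and Pasquier \cite{KP1} constructed $K$ matrices
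on $(\C^2)^{\ot n}$ whose elements are matrix products of $q$-Bosons. Kuniba, Okado and
Yoneyama \cite{KOY} attached to each of them an Onsager coideal $\B$ of a quantum affine
algebra $U_p$. Their main theorem has two parts. The relevant representations and their
twofold tensor products are irreducible over $\B$ for generic spectral parameters, and the
matrix product is the unique intertwiner of $\B$ up to normalization. The reflection
equation then follows by the argument of Delius and MacKay \cite{DM}.

The harder part is the irreducibility of the tensor product. In \cite{KOY} the spectral
parameter is sent to zero, which turns the generators $b_i$ of $\B$ into the Chevalley
generators $f_i$. The tensor product is then decomposed under the classical subalgebra,
and words in the $f_i$ are used to pass between the components. These words depend on the
case, and they are exhibited for two examples of small rank \cite[Lem.~8, 9]{KOY}.

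Two later works give other routes to parts of the result. Kuniba and Pasquier \cite{KP2}
proved the reflection equation through three dimensional integrability. Appel and Vlaar
\cite{AV} obtained it from a universal $K$ matrix. They also proved that every finite
dimensional irreducible module of an untwisted quantum affine algebra is generically
irreducible over a quantum symmetric pair subalgebra, extending theorems on Borel and
nilpotent subalgebras \cite{CG,Bo,HJ}.

In this paper we prove the theorem of \cite{KOY} by linear algebra alone. We keep their
idea of sending the spectral parameter to zero, but we do so in one tensor factor only and
we also look at the \emph{squares} of the generators. Let $V$ be one of the above
representations and $W$ any irreducible $\B$ module. After rescaling, $b_i$ acts on
$V\ot W$ by an operator $X_i$ with
\[
X_i=f_i\ot1+O(t),\qquad t^{-1}X_i^2=(p_i+p_i^{-1})\,f_i\ot b_i+O(t),
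\]
because $f_i^2=0$ on $V$. The leading terms generate $\End(V\ot W)$, and this property is
open. Taking $W$ trivial, and then $W$ equal to the second representation, gives both
irreducibility statements. No tensor product is decomposed, no result of
\cite{AV,CG,Bo,HJ} is used, and the twisted type needs no separate treatment.

As in \cite{KOY}, the intertwining relation is checked locally. We shorten the check by
using the observation of \cite{KP2} that the bulk generators act as Temperley--Lieb
generators up to a constant. The bulk identity then becomes the standard quantum
determinant relation \cite{FRT} in the Fock representation \cite{VS}. A single further
identity handles all the boundary conditions.

Sections \ref{sec:qa} and \ref{sec:mp} contain the definitions. The theorem is stated in
Section \ref{sec:mr} and proved in Section \ref{sec:p}. Section \ref{sec:gen} records an
extension that comes with the proof, and Section \ref{sec:sum} is a summary. We write
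$\I=\sqrt{-1}$ and $(z;q)_m=\prod_{j=0}^{m-1}(1-zq^j)$. Statements of \cite{KOY} are
numbered as in its arXiv version.

\section{Quantum affine algebras}\label{sec:qa}

Our conventions are those of \cite{KOY}. Fix a field $\F\supseteq\C$, a sign
$\epsilon=\pm1$ and $p,q,s,s'\in\F^\times$ such that
\[
q=-\I\epsilon p^{-1},\qquad ss'=q,\qquad p\text{ is not a root of unity}.
\]
Thus $p$ and $s$ may be complex numbers or indeterminates. Set
\[
\g^{\tr}=A^{(1)}_{n-1},\quad \g^{1,1}=D^{(2)}_{n+1},\quad \g^{2,1}=B^{(1)}_n,\quad
\g^{1,2}=\tilde B^{(1)}_n,\quad \g^{2,2}=D^{(1)}_n,
\]
with $n\ge2$ in the first two cases and $n\ge3$ in the others. Here $\tilde B^{(1)}_n$ is
$B^{(1)}_n$ with its nodes numbered in reverse. The quantum affine algebra $U_p$
\cite{D,Ji} has generators $e_i,f_i,k_i^{\pm1}$, where $i\in\Z_n$ for $\g^\tr$ and
$0\le i\le n$ for $\g^{r,r'}$. Its coproduct is
\[
\Delta k_i=k_i\ot k_i,\qquad \Delta e_i=1\ot e_i+e_i\ot k_i,\qquad
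\Delta f_i=f_i\ot1+k_i^{-1}\ot f_i .
\]
We call $i$ a \emph{bulk node} if $0<i<n$. For $\g^\tr$ every node is a bulk node, and we
put $r=1$.

\subsection{Representations}

Let $\Sp=\{0,1\}^n$ and $|\alpha|=\alpha_1+\dots+\alpha_n$. Let $\eb_1,\dots,\eb_n$ be the
standard basis of $\Z^n$ and $\one$ their sum. The space $V$ has basis
$v_\alpha$ $(\alpha\in\Sp)$, and $v_\alpha=0$ for $\alpha\notin\Sp$. The representation
$(\pi_z,V_z)$ on $V$ is
\begin{equation}\label{rep}
e_iv_\alpha=z^{r\delta_{i0}}v_{\alpha-\mu_i},\qquad
f_iv_\alpha=z^{-r\delta_{i0}}v_{\alpha+\mu_i},\qquad
k_iv_\alpha=p_i^{\lambda_i(\alpha)}v_\alpha,
\end{equation}
with the following data.\footnote{For $\g^\tr$ the factors $z^{\pm\delta_{i0}}$ are not
displayed in the definition in \cite{KOY}, but they are used in the proof there.}
\[
\begin{array}{l|ccc}
 & \mu_i & \lambda_i(\alpha) & p_i\\ \hline
i\text{ bulk} & \eb_i-\eb_{i+1} & \alpha_{i+1}-\alpha_i & p^2\\
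i=0\text{ for }\g^{1,r'} & -\eb_1 & 2\alpha_1-1 & p\\
i=0\text{ for }\g^{2,r'} & -\eb_1-\eb_2 & \alpha_1+\alpha_2-1 & p^2\\
i=n\text{ for }\g^{r,1} & \eb_n & 1-2\alpha_n & p\\
i=n\text{ for }\g^{r,2} & \eb_{n-1}+\eb_n & 1-\alpha_{n-1}-\alpha_n & p^2
\end{array}
\]
For $\alpha\in\Sp$ we have $\lambda_i(\alpha)\in\{0,\pm1\}$, and
\begin{equation}\label{min}
\alpha\pm\mu_i\in\Sp\iff\lambda_i(\alpha)=\pm1,
\qquad\text{in which case }\lambda_i(\alpha\pm\mu_i)=\mp1 .
\end{equation}
Hence on $V$
\begin{equation}\label{fk}
f_i^2=0,\qquad f_ik_i^{-1}=p_i^{-1}f_i,\qquad k_i^{-1}f_i=p_if_i,\qquad
k_i^{-1}e_i=p_i^{-1}e_i .
\end{equation}
The $\lambda_i$ satisfy a linear relation with positive coefficients, as the sums
\begin{equation}\label{lev}
\sum_{i\in\Z_n}\lambda_i=0\quad(\g^\tr),\qquad
\sum_{i<r}\lambda_i+2\sum_{r\le i\le n-r'}\lambda_i+\sum_{i>n-r'}\lambda_i=0
\quad(\g^{r,r'})
\end{equation}
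telescope.

A \emph{sector} is a connected component of the undirected graph on $\Sp$ with edges
$\{\alpha,\alpha+\mu_i\}$. The bulk edges permute the coordinates, and the other edges
change $|\alpha|$ by $r$ or $r'$. So the sectors are the sets $\{|\alpha|=m\}$
$(0\le m\le n)$ for $\g^\tr$, the two sets $\{(-1)^{|\alpha|}=\pm1\}$ for $\g^{2,2}$, and
$\Sp$ itself otherwise. A sector $S$ spans a submodule $V^S_z$. These are the fundamental
representations for $\g^\tr$ and the spin representations for $\g^{r,r'}$.

\subsection{Dual representations}

The $\ast$-dual $(\pi^*_z,V^*_z)$ is defined through the anti-automorphism that fixes
$e_i,f_i$ and inverts $k_i$. On the dual basis,
\[
e_iv^*_\alpha=z^{r\delta_{i0}}v^*_{\alpha+\mu_i},\qquad
f_iv^*_\alpha=z^{-r\delta_{i0}}v^*_{\alpha-\mu_i},\qquad
k_iv^*_\alpha=p_i^{-\lambda_i(\alpha)}v^*_\alpha .
\]
Since $\lambda_i(\one-\alpha)=-\lambda_i(\alpha)$, we may identify
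\begin{equation}\label{id}
V^*_z= V_z,\qquad v^*_\alpha=v_{\one-\alpha}.
\end{equation}
The submodule spanned by $v^*_\alpha$ $(\alpha\in S)$ is denoted by $V^{S*}_z$.

\subsection{Left coideal subalgebras}

For any $c_i,d_i\in\F$, the elements
\begin{equation}\label{b}
b_i=f_i+c_ik_i^{-1}e_i+d_ik_i^{-1}
\end{equation}
satisfy
\begin{equation}\label{Db}
\Delta b_i=(f_i+c_ik_i^{-1}e_i)\ot1+k_i^{-1}\ot b_i .
\end{equation}
They therefore generate a subalgebra $\B$ with $\Delta\B\subset U_p\ot\B$. In particular
$V_x\ot W$ is a $\B$ module whenever $W$ is.

The Onsager coideals of \cite{KOY} are $\B^\tr\subset U_p(\g^\tr)$ and
$\B^{r,r'}_{k,k'}\subset U_p(\g^{r,r'})$, where $r\le k\le2$ and $r'\le k'\le2$. At the bulk
nodes
\[
c_i=p^2,\qquad d_i=d:=\frac{\I\epsilon p}{1-p^2}=\frac1{q+q^{-1}} .
\]
At the end nodes of $\g^{r,r'}$,
\begin{gather*}
c_0=(ps'/s)^r,\quad d_0=d_{r,k}(s,s'),\qquad
c_n=(ps/s')^{r'},\quad d_n=d_{r',k'}(s',s),\\
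d_{1,1}(u,v)=(u^{-1}+v)\frac{\I p}{1-p^2},\qquad d_{1,2}(u,v)=0,\qquad
d_{2,2}(u,v)=\frac vu\,d .
\end{gather*}

We call a finite dimensional $\B$ module $W\neq0$ \emph{absolutely irreducible} if the
$b_i$ generate the algebra $\End W$. This implies irreducibility over every extension of
the ground field. Over $\C$ it is equivalent to irreducibility, by Burnside's theorem.

\section{Matrix product construction}\label{sec:mp}

\subsection{$q$-Bosons and boundary vectors}

On the Fock space with basis $|m\rangle$ $(m\ge0)$ let
\[
\ap|m\rangle=|m+1\rangle,\quad \am|m\rangle=(1-q^{2m})|m-1\rangle,\quad
\h|m\rangle=m|m\rangle,\quad \ok=q^\h .
\]
Then
\begin{equation}\label{qb}
\ok\,{\mathbf a}^\pm=q^{\pm1}{\mathbf a}^\pm\ok,\qquad \ap\am=1-\ok^2,\qquad
\am\ap=1-q^2\ok^2 .
\end{equation}
With respect to the pairing $\langle m|m'\rangle=\delta_{m,m'}(q^2;q^2)_m$, transposition
exchanges $\ap$ with $\am$ and fixes $\ok$. The boundary vectors are
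\[
|\eta_1\rangle=\sum_{m\ge0}\frac{|m\rangle}{(q;q)_m},\qquad
|\eta_2\rangle=\sum_{m\ge0}\frac{|2m\rangle}{(q^4;q^4)_m}
\]
and their transposes $\langle\eta_k|$. Comparing coefficients gives
$\ap|\eta_1\rangle=(1-\ok)|\eta_1\rangle$, $\am|\eta_1\rangle=(1+q\ok)|\eta_1\rangle$ and
$\ap|\eta_2\rangle=\am|\eta_2\rangle$. With $\theta_1=1+q$ and $\theta_2=0$ we thus have
\begin{equation}\label{eta}
(\ap-\am)|\eta_k\rangle=-\theta_k\ok|\eta_k\rangle,\qquad
\langle\eta_k|(\ap-\am)=\theta_k\langle\eta_k|\ok .
\end{equation}

\subsection{Construction from $G$}

Put $G^0_0=\I s'\ok$, $G^0_1=\am$, $G^1_0=\ap$ and $G^1_1=\I s\ok$. Following
\cite{KP1,KOY}, define $K(z):V_z\to V^*_{z^{-1}}$ by
$K(z)v_\alpha=\sum_\beta K(z)^\beta_\alpha v^*_\beta$, where
\begin{equation}\label{K}
K(z)^\beta_\alpha=
\begin{cases}
\Tr\bigl(z^\h G^{\beta_1}_{\alpha_1}\cdots G^{\beta_n}_{\alpha_n}\bigr)
&\text{for }\B^\tr,\\[2pt]
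\langle\eta_k|z^\h G^{\beta_1}_{\alpha_1}\cdots G^{\beta_n}_{\alpha_n}|\eta_{k'}\rangle
&\text{for }\B^{r,r'}_{k,k'}.
\end{cases}
\end{equation}
These are formal power series in $z$, and each coefficient is a finite sum. Since $G^b_a$
shifts $\h$ by $b-a$, the map $K(z)$ restricts to
$K^S(z):V^S_z\to V^{S*}_{z^{-1}}$ for each sector $S$. Moreover
\begin{equation}\label{Kd}
K(z)^\alpha_\alpha=(\I s)^{|\alpha|}(\I s')^{n-|\alpha|}\bigl(1+O(z)\bigr)\ne0 .
\end{equation}

\subsection{Construction from $L$}

This subsection is needed only for the reflection equation. Let
${\mathbf A}^\pm,{\mathbf K},\chi_r$ be ${\mathbf a}^\pm,\ok,\eta_r$ with $q$ replaced by
$q^2$. Let $L^{c,d}_{a,b}=0$ except for
\[
L^{0,0}_{0,0}=L^{1,1}_{1,1}=1,\qquad
L^{0,1}_{0,1}=L^{1,0}_{1,0}=\I\epsilon q{\mathbf K},\qquad
L^{0,1}_{1,0}={\mathbf A}^-,\qquad L^{1,0}_{0,1}={\mathbf A}^+ .
\]
Define $R(z)(v_\alpha\ot v_\beta)=\sum R(z)^{\gamma,\delta}_{\alpha,\beta}\,v_\gamma\ot v_\delta$ by
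\begin{equation}\label{R}
R(z)^{\gamma,\delta}_{\alpha,\beta}=\varrho(z)\,
\bigl\langle z^\h L^{\gamma_1,\delta_1}_{\alpha_1,\beta_1}\cdots
L^{\gamma_n,\delta_n}_{\alpha_n,\beta_n}\bigr\rangle ,
\end{equation}
where $\langle X\rangle$ is $\Tr X$ for $\g^\tr$ and $\langle\chi_r|X|\chi_{r'}\rangle$ for
$\g^{r,r'}$. The scalar $\varrho(z)\neq0$ may depend on $|\alpha|-|\beta|$ for $\g^\tr$,
and on its parity for $\g^{2,2}$. Two properties are visible in (\ref{R}).
\begin{itemize}
\item[(R1)] $R(z)$ preserves the sector of each factor, and
$R(z)^{\gamma,\delta}_{\alpha,\beta}=0$ unless $\gamma+\delta=\alpha+\beta$.
\item[(R2)] $\rho_{\alpha-\beta}(z):=R(z)^{\alpha,\beta}_{\alpha,\beta}$ is nonzero and
depends only on $\alpha-\beta$. Indeed it equals
$\varrho(z)\langle z^\h(\I\epsilon q{\mathbf K})^l\rangle$ with
$l=\#\{j\mid\alpha_j\ne\beta_j\}$.
\end{itemize}
We write $R^*(z)$ and $R^{**}(z)$ for $R(z)$ acting on $V\ot V^*$ and $V^*\ot V^*$ through
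(\ref{id}).

\section{Main result}\label{sec:mr}

\subsection{The known result on $R$ matrices}

The following theorem is used only in Corollary \ref{co:re}.

\begin{theorem}[\cite{BS,KS}, in the conventions of {\cite[Th.~2]{KOY}}]\label{th:R}
With the standard choice of $\varrho$, the matrix $R(z)$ is rational in $z$, and
$R(x/y)\Delta(g)=\Delta^{\mathrm{op}}(g)R(x/y)$ on $V_x\ot V_y$ for all $g\in U_p$.
\end{theorem}

\subsection{$K$ matrices}

The next statement combines \cite[Th.~3, 4, 5]{KOY}. ``Generic'' means outside the zero
set of a nonzero polynomial, and it includes the case of independent indeterminates.

\begin{theorem}\label{th:main}
Let $\B$ be $\B^\tr$ or $\B^{r,r'}_{k,k'}$, and let $S,S'$ be any sectors.
\begin{enumerate}
\item[(i)] For generic $x,y$, the $\B$ modules $V^S_x$ and $V^S_x\ot V^{S'}_y$ are
absolutely irreducible.
\item[(ii)] Up to a scalar, there is exactly one nonzero linear map
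$\mathcal K(z):V^S_z\to V^{S*}_{z^{-1}}$ over $\F(z)$ such that
\begin{equation}\label{int}
\mathcal K(z)\pi_z(b)=\pi^*_{z^{-1}}(b)\mathcal K(z)\qquad(b\in\B).
\end{equation}
It is given by the matrix product (\ref{K}). More precisely, for any $\alpha\in S$ the
matrix $K^S(z)/K(z)^\alpha_\alpha$ is rational in $z$ and solves (\ref{int}).
\end{enumerate}
\end{theorem}

\begin{remark}
The prefactors of the matrix products in \cite{KOY} are constant multiples of
$1/K(z)^\alpha_\alpha$, as one sees from the geometric series and the $q$-binomial theorem.
One adjustment is needed. For $k=k'=2$ the prefactors given there for even and odd
$|\alpha|$ differ by a factor $s'/s$. This is harmless for $\g^{2,2}$. For
$(r,r')\ne(2,2)$ there is only one sector, so a common prefactor must be used.
\end{remark}

\subsection{Reflection equation}

\begin{corollary}[{\cite[Cor.~6]{KOY}}]\label{co:re}
For any sectors $S,S'$, the following holds on $V^S_x\ot V^{S'}_y$:
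\begin{equation}\label{re}
K_2(y)R^*_{21}(xy)K_1(x)R_{12}(x/y)=R^{**}_{21}(x/y)K_1(x)R^*_{12}(xy)K_2(y).
\end{equation}
\end{corollary}

The subscripts indicate tensor factors. The normalization of each $K^S$ is irrelevant in
(\ref{re}), and we take it to be rational.

\section{Proof}\label{sec:p}

\subsection{Existence}

Write $v_\alpha=u_{\alpha_1}\ot\dots\ot u_{\alpha_n}$, where $u_0,u_1$ is the standard basis
of $\F^2$. A subscript on a $2\times2$ or $4\times4$ matrix shows the factors of
$V=(\F^2)^{\ot n}$ on which it acts. Under (\ref{id}), formula (\ref{K}) becomes
\[
K(z)=\Tr(z^\h T_1\cdots T_n)\quad\text{or}\quad
K(z)=\langle\eta_k|z^\h T_1\cdots T_n|\eta_{k'}\rangle,\qquad
T=\begin{pmatrix}\ap&\I s\ok\\ \I s'\ok&\am\end{pmatrix}.
\]
Introduce the vector $w=q\,u_0\ot u_1-u_1\ot u_0$ and the numerical matrices
\[
U=-q^{-1}w\,{}^t w,\qquad
N=\begin{pmatrix}0&\I s\\ \I s'&0\end{pmatrix},\qquad
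E=\begin{pmatrix}1&0\\0&0\end{pmatrix}.
\]

\begin{lemma}\label{le:loc}
{\rm(a)} $T_1T_2$ commutes with $U$.

{\rm(b)} $\langle\eta_k|T$ commutes with $N+\theta_kE$, and $T|\eta_k\rangle$ commutes with
$N-\theta_kE$.
\end{lemma}

\begin{proof}
(a) By (\ref{qb}), the components $00,01,10,11$ of $T_1T_2w$ are
\[
\I s(q\ap\ok-\ok\ap)=0,\quad q(\ap\am+\ok^2)=q,\quad
-(q^2\ok^2+\am\ap)=-1,\quad \I s'(q\ok\am-\am\ok)=0 .
\]
So $T_1T_2w=w$. Transposing the $2\times2$ array $T$ only exchanges $s$ and $s'$, so
${}^tw\,T_1T_2={}^tw$ as well. Hence $T_1T_2U=U=UT_1T_2$.

(b) We have $T=\am+\ok N+(\ap-\am)E$. By (\ref{eta}),
\[
\langle\eta_k|T=\langle\eta_k|\bigl(\am+\ok(N+\theta_kE)\bigr),\qquad
T|\eta_k\rangle=\bigl(\am+\ok(N-\theta_kE)\bigr)|\eta_k\rangle .\qedhere
\]
\end{proof}

\begin{proposition}\label{pr:ex}
$K(z)\pi_z(b_i)=\pi_{z^{-1}}(b_i)K(z)$ for every $i$.
\end{proposition}

\begin{proof}
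We first express $B_i=\pi_1(b_i)$ in terms of $U,N,E$. By (\ref{fk}),
$B_i=f_i+c_ip_i^{-1}e_i+d_ik_i^{-1}$. For a bulk node, $B_i-d$ kills $u_0\ot u_0$ and
$u_1\ot u_1$. Since $p^{-2}=-q^2$, it acts on $u_0\ot u_1$, $u_1\ot u_0$ by
$\left(\begin{smallmatrix}-q&1\\1&-q^{-1}\end{smallmatrix}\right)$. Thus
\begin{equation}\label{B1}
B_i=d+U_{i,i+1}.
\end{equation}
For $r=1$ we have $\I sd_0(p-p^{-1})=\theta_k$, and for $r'=1$ we have
$\I s'd_n(p-p^{-1})=\theta_{k'}$. In these cases, respectively,
\begin{equation}\label{B2}
\begin{split}
B_0&=\begin{pmatrix}d_0p&1\\ s'/s&d_0p^{-1}\end{pmatrix}_{\!1}
=d_0p^{-1}+\frac{(N+\theta_kE)_1}{\I s},\\
B_n&=\begin{pmatrix}d_np^{-1}&s/s'\\ 1&d_np\end{pmatrix}_{\!n}
=d_np+\frac{(N-\theta_{k'}E)_n}{\I s'}.
\end{split}
\end{equation}
For $r=2$, the map $X\mapsto(\I s)^{-2}N_1XN_1$ sends $f_1,e_1,k_1^{-1}$ to
$f_0,(s'/s)^2e_0,(s'/s)k_0^{-1}$. For $r'=2$, the map $X\mapsto(\I s')^{-2}N_nXN_n$ sends
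$f_{n-1},e_{n-1},k_{n-1}^{-1}$ to $f_n,(s/s')^2e_n,(s/s')k_n^{-1}$. In these cases,
respectively, $\theta_k=0$ or $\theta_{k'}=0$, and
\begin{equation}\label{B3}
B_0=(\I s)^{-2}N_1B_1N_1,\qquad B_n=(\I s')^{-2}N_nB_{n-1}N_n .
\end{equation}

Lemma \ref{le:loc} and (\ref{B1})--(\ref{B3}) show that $K(z)$ commutes with $B_i$ for
$i\ne0$. This is the claim for those $i$, since $\pi_z(b_i)=B_i$. They also show that $B_0$
commutes with
\[
K'=\Tr(z^\h T_2\cdots T_nT_1)\quad(\g^\tr),\qquad
K'=\langle\eta_k|T_1\cdots T_nz^\h|\eta_{k'}\rangle\quad(\g^{r,r'}).
\]
Let $Z_jv_\alpha=z^{\alpha_j}v_\alpha$, so that $z^\h T_j=zZ_j^{-1}T_jZ_j^{-1}z^\h$. Put
$(Z,m)=(Z_1,1)$ for $\g^\tr$ and $(Z,m)=(Z_1\cdots Z_n,n)$ for $\g^{r,r'}$. Moving $z^\h$ to
the right, and using cyclicity in the trace case, we get $K(z)=z^mZ^{-1}K'Z^{-1}$. By
(\ref{rep}), $\pi_{z^{\pm1}}(b_0)=Z^{\pm1}B_0Z^{\mp1}$. Therefore
\[
K(z)\pi_z(b_0)=z^mZ^{-1}K'B_0Z^{-1}=z^mZ^{-1}B_0K'Z^{-1}=\pi_{z^{-1}}(b_0)K(z).\qedhere
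\]
\end{proof}

\subsection{Irreducibility}

We use the following standard remark.

\smallskip\noindent
{\it Openness.} Let a family of operators on a finite dimensional space $M$ have entries
that are polynomials, or Laurent polynomials, in some parameters. If the family generates
$\End M$ at one point, then it does so generically. Indeed, choose words that form a basis
of $\End M$ at that point. Their determinant is a nonzero (Laurent) polynomial.
\smallskip

\begin{lemma}\label{le:f}
The operators $\pi_1(f_i)$ generate $\End V^S$ for every sector $S$.
\end{lemma}

\begin{proof}
Fix $\alpha\in S$. Let $P\subset S$ be the set of points reached from $\alpha$ by walks in
$S$ with steps $+\mu_i$. By (\ref{min}), the map $\gamma\mapsto\gamma+\mu_i$ injects
$\{\gamma\in P\mid\lambda_i(\gamma)=1\}$ into $\{\gamma\in P\mid\lambda_i(\gamma)=-1\}$.
Hence $\sum_{\gamma\in P}\lambda_i(\gamma)\le0$ for every $i$. By (\ref{lev}) all these sums
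vanish, so the injections are bijections. Thus $P$ is also closed under the steps $-\mu_i$
that stay in $S$, and so $P=S$.

Given $\alpha,\beta\in S$, we can therefore choose a walk from $\alpha$ to $\beta$, with
steps $+\mu_i$, that \emph{visits every point of} $S$. The corresponding word in the $f_i$
sends $v_\alpha$ to $v_\beta$. Suppose it does not kill $v_\gamma$, where $\gamma\in S$. Then
the walk translated by $\gamma-\alpha$ stays in $S$, that is, $S+(\gamma-\alpha)\subset S$.
As $S$ is finite, $\gamma=\alpha$. So every matrix unit is a word in the $f_i$.
\end{proof}

\begin{proposition}\label{pr:irr}
Let $\B$ be generated by elements (\ref{b}) with arbitrary $c_i,d_i$, and let $W$ be an
absolutely irreducible $\B$ module. Then $V^S_x\ot W$ is absolutely irreducible for all but
finitely many $x\in\F^\times$.
\end{proposition}

\begin{proof}
For $\g^\tr$ and $S=\{0\}$ or $\{\one\}$, the module $V^S_x$ is trivial and there is nothing
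to prove. In all other cases each $f_i$ is nonzero on $V^S$.

We pass to the principal gradation. Set
\begin{align*}
\ell(\alpha)&=\textstyle\sum_jj\alpha_j, & \nu&=n &&\text{for }\g^\tr,\\
\ell(\alpha)&=\textstyle\sum_j(j+r'-n-2)\alpha_j, & \nu&=n+3-r-r' &&\text{for }\g^{r,r'}.
\end{align*}
Then $\ell(\mu_i)=r\nu\delta_{i0}-1$ for all $i$. Put $x=t^\nu$ and
$Dv_\alpha=t^{\ell(\alpha)}v_\alpha$. Conjugation by $D$ takes
$\pi_x(f_i),\pi_x(e_i),\pi_x(k_i)$ to $t^{-1}f_i,\,te_i,\,k_i$, where from now on
$f_i,e_i,k_i$ denote the operators of $\pi_1$ on $V^S$. By (\ref{Db}), the action of $tb_i$
on $V^S_x\ot W$ is conjugate under $D\ot1$ to
\[
X_i(t)=f_i\ot1+t\,k_i^{-1}\ot b_i+t^2c_i\,k_i^{-1}e_i\ot1 .
\]
Since $f_i^2=0$, the operator $Y_i(t)=t^{-1}X_i(t)^2$ is also a polynomial in $t$. By
(\ref{fk}),
\[
X_i(0)=f_i\ot1,\qquad
Y_i(0)=(f_ik_i^{-1}+k_i^{-1}f_i)\ot b_i=(p_i+p_i^{-1})\,f_i\ot b_i ,
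\]
and $p_i+p_i^{-1}\ne0$.

By Lemma \ref{le:f}, the $X_i(0)$ generate $\End V^S\ot1$. The algebra $\End V^S$ is simple
and $f_i\ne0$. So by multiplying $Y_i(0)$ on both sides by elements of $\End V^S\ot1$ and
adding, we obtain $1\ot b_i$. These generate $1\ot\End W$. Hence the $X_i(0)$ and $Y_i(0)$
together generate $\End(V^S\ot W)$.

By openness the same holds for $X_i(t),Y_i(t)$ at some $t\ne0$. There $Y_i(t)$ lies in the
algebra generated by $X_i(t)$. So $V^S_x\ot W$ is absolutely irreducible for $x=t^\nu$.
Openness in $x$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}\,(i)]
Taking for $W$ the trivial representation of $U_p$ in Proposition \ref{pr:irr} gives the
claim for $V^S_x$. Now choose $y$ such that $W=V^{S'}_y$ is absolutely irreducible, and
apply the proposition again. This gives one pair $(x,y)$ for which $V^S_x\ot V^{S'}_y$ is
absolutely irreducible. By openness every generic pair has this property.
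\end{proof}

\subsection{Uniqueness and the reflection equation}

We use Schur's lemma in the following form. Let $\Phi,\Psi:M\to M'$ be $\B$ linear, where
$M$ is absolutely irreducible, $\dim M=\dim M'$ and $\Psi\ne0$. Then $\Psi$ is invertible
and $\Psi^{-1}\Phi$ commutes with $\End M$, so $\Phi$ is a scalar multiple of $\Psi$.

\begin{proof}[Proof of Theorem \ref{th:main}\,(ii)]
By Proposition \ref{pr:ex}, (\ref{id}) and (\ref{Kd}), the matrix $K^S(z)$ is a nonzero
solution of (\ref{int}) over $\F((z))$. By (i) and Schur's lemma it spans the solution
space. The linear system (\ref{int}) has coefficients in $\F(z)$, so its solution space over
$\F(z)$ is also one dimensional. Hence $K^S(z)$ is proportional to a rational matrix, and
$K^S(z)/K(z)^\alpha_\alpha$ is rational.
\end{proof}

\begin{proof}[Proof of Corollary \ref{co:re}]
Since $\Delta\B\subset U_p\ot\B$, the map $K_2$ intertwines the actions of $\Delta\B$, and
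$K_1$ those of $\Delta^{\mathrm{op}}\B$. By Theorem \ref{th:R}, both sides of (\ref{re}) are
therefore $\B$ linear maps $V^S_x\ot V^{S'}_y\to V^{S*}_{x^{-1}}\ot V^{S'*}_{y^{-1}}$. By
Theorem \ref{th:main}\,(i) and Schur's lemma, it suffices to find one nonzero matrix element
on which they agree.

Let $\alpha\in S$ and $\beta\in S'$ be lexicographically smallest, and consider the element
for $v_\alpha\ot v_\beta\mapsto v^*_\alpha\ot v^*_\beta$. If $\gamma\in S$, $\delta\in S'$
and $\gamma+\delta=\alpha+\beta$, then $\gamma=\alpha$ and $\delta=\beta$. Apply this with
(R1) to the factor with argument $x/y$, and then to the factor with argument $xy$. On each
side of (\ref{re}) only the term with diagonal elements of all four factors survives. By
(R2) and (\ref{id}), both sides equal
\[
K(x)^\alpha_\alpha\,K(y)^\beta_\beta\,\rho_{\alpha-\beta}(x/y)\,\rho_{\alpha+\beta-\one}(xy).
\]
This is nonzero by (\ref{Kd}) and (R2).
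\end{proof}

\section{Generalization}\label{sec:gen}

Proposition \ref{pr:irr} places no condition on $c_i,d_i$, and it can be iterated.
Induction on $l$, with openness at each step, gives the following.

\begin{corollary}
Let $\B$ be generated by elements (\ref{b}) with arbitrary coefficients. For any sectors
$S_1,\dots,S_l$ and generic $x_1,\dots,x_l$, the $\B$ module
$V^{S_1}_{x_1}\ot\dots\ot V^{S_l}_{x_l}$ is absolutely irreducible.
\end{corollary}

This applies to the multi-parameter coideals of \cite[Sec.~6]{KOY}, whose generators are
nonzero multiples of elements (\ref{b}).

\section{Summary}\label{sec:sum}

We have proved the characterization of \cite{KOY} in all ranks, for every $p$ that is not a
root of unity. The coefficients that define the Onsager coideals matter only for the
existence of $K$, where they make the $b_i$ expressible through the matrices of
Lemma \ref{le:loc}. Irreducibility holds for all coefficients and comes from
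Lemma \ref{le:f} and the relation $f_i^2=0$. The argument does not locate the exceptional
values of the spectral parameters.

\end{document}
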